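\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{paraga}[section]
\renewcommand{\theparaga}{{\bf\arabic{paraga}.}}
\newcommand{\paraga}{\medskip \addtocounter{paraga}{1}
\noindent{\theparaga\ } }

\def\N{\mathbb N}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}

\title{\textbf{Optimal stability for near-linear Hamiltonians\\ from the contraction principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of Bounemoura's optimal stability theorem for analytic perturbations of a linear Hamiltonian with an arbitrary non-resonant frequency. No normal form theorem is used. We solve a truncated Hamilton--Jacobi equation by the contraction principle on a fixed complex domain, and the drift of the actions is then bounded by the Fourier tail of a single analytic function.
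\end{abstract}

\section{Introduction and results}

\paraga Fix $n\geq 2$, $R>1$ and $\sigma>0$. Vectors, whether integer, real or complex, are measured in the supremum norm $|\,.\,|$. We write $B_R\subset\R^n$ for the open ball of radius $R$ about the origin, $\T^n=\R^n/\Z^n$ and $D=\T^n\times B_R$. For $s>0$, we denote by $|\,.\,|_s$ the supremum norm of functions on
\[ V_s=\{(\theta,I)\in(\C^n/\Z^n)\times\C^n \; | \; |\mathrm{Im}\,\theta|<s,\ d(I,B_R)<s\}. \]
We study the equations $\dot\theta=\partial_I H$, $\dot I=-\partial_\theta H$ on $D$, where
\begin{equation}\label{H}\tag{$*$}
H(\theta,I)=\omega\cdot I+f(\theta,I), \qquad |f|_\sigma\leq\varepsilon,
\end{equation}
and $f$ is holomorphic on $V_\sigma$ and real at real points. The frequency is normalized as $\omega=(1,\alpha)$, with $\alpha\in\R^{n-1}$ and $|\alpha|<1$. It is assumed to be non-resonant: $k\cdot\omega\neq0$ for $k\in\Z^n\setminus\{0\}$. As in Nekhoroshev's theory (\cite{Nek77}), the question is how long the actions $I(t)$ of every solution remain near their initial value $I_0$.

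The answer depends on the arithmetic of $\omega$ through
\[ \Psi(K)=\max\left\{d(k\cdot\alpha,\Z)^{-1} \; | \; k\in\Z^{n-1},\ 0<|k|\leq K\right\}, \quad K\in\N^*. \]
This function is non-decreasing and unbounded, and we fix any continuous non-decreasing extension of it to $[1,+\infty)$. Then $\Lambda(x)=x\Psi(x)$ is strictly increasing, and its inverse $\Delta$ tends to $+\infty$. Since $\Psi\geq1$, for every real $K\geq 1$ we have
\begin{equation}\label{div}
|k\cdot\omega|\geq\Psi(K)^{-1}, \qquad k\in\Z^n,\quad 0<|k|\leq K.
\end{equation}

\paraga Our purpose is to give a simple proof of the main theorem of \cite{Bou12}.

\begin{theorem}[Bounemoura]\label{thm1}
There are positive constants $\varepsilon_0,c,c_1,c_2$, depending only on $n$, $\sigma$ and $\omega$, with the following property. If $H$ is as in~\eqref{H}, $0<\varepsilon\leq\varepsilon_0$ and $\Delta(c\varepsilon^{-1})^{-1}\leq c_1\delta<R/2$, then every solution with $I_0\in B_{R/2}$ satisfies
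\[ |I(t)-I_0|\leq c_1\delta \quad\text{for}\quad |t|\leq\delta\varepsilon^{-1}\exp\left(c_2\Delta(c\varepsilon^{-1})\right). \]
\end{theorem}

The proof gives the values
\[ c=\sigma/8,\qquad c_1=1,\qquad c_2=\sigma. \]
With the smallest admissible $\delta$, the time above exceeds $\varepsilon^{-1}$ when $\varepsilon$ is small. This yields what is called effective stability in \cite{Bou12}.

\begin{corollary}
As $\varepsilon\to0$, the quantity $\sup_{|t|\leq1/\varepsilon}|I(t)-I_0|$ tends to zero, uniformly in $f$ and in the initial condition in $\T^n\times B_{R/2}$.
\end{corollary}

In \cite{Bou12}, Theorem~\ref{thm1} is deduced from the normal form theorem of Delshams and Guti\'errez (\cite{DG96}, see also \cite{Pos93}), and for $n=2$ also from that of Lochak and Neishtadt (\cite{LN92}). The work lies in these quoted results. To obtain a remainder of size $e^{-\mathrm{const}\,K}$, one composes about $K$ symplectic transformations on shrinking domains, and controls the transformations, the averaged terms and the remainders by induction. A later proof (\cite{Bou13}), which also covers Gevrey Hamiltonians, composes $n$ periodic normal forms, whose frequencies are supplied by the geometry of numbers (\cite{BF13}). In the related convex problem, the successive transformations have been replaced by Treschev's continuous averaging (\cite{Xue15}), and by high order interpolation of the iterates of a map (\cite{GV24}).

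Here we look directly for a family of Lagrangian graphs $I=J+\partial_\theta S(\theta,J)$ on which $H$ has no Fourier modes of order $0<|k|\leq K/2$. Because of the truncation, the linear part of this problem is solved for $\partial_\theta S$ with a bound $K\Psi(K)$ and with \emph{no loss of domain}. The full non-linear problem is therefore a contraction as soon as $\varepsilon K\Psi(K)$ is a small constant, that is for $K=\Delta(c\varepsilon^{-1})$. On each graph $H$ is then constant up to a Fourier tail, and the chain rule shows that $J$ is almost conserved. There is no sequence of domains, no Lie series, and no change of the angle variables.

The ingredients are not new. The Fourier cut-off goes back to Arnold (\cite{Arn63}), and the way we sum the small divisors is due to R\"ussmann (\cite{Rus75}). The closest earlier work we know is the numerical method of Warnock and Ruth, who solve the Hamilton--Jacobi equation projected on finitely many Fourier modes as a fixed point problem (\cite{WR87}), and derive long-term bounds from nearly constant actions (\cite{WR92}). In KAM theory, Alazard and Shao (\cite{AS23}) have replaced the iterative scheme by a standard fixed point theorem, by different means. Our contribution, which we have not found in the literature, is the observation that the truncated equation is a contraction on a fixed complex domain all the way up to the optimal cut-off, and that this alone proves Theorem~\ref{thm1}.

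\paraga The theorem is optimal, up to the values of the constants, by the companion result of \cite{Bou12}.

\begin{theorem}[Bounemoura]\label{thm2}
There are a constant $c'>0$, depending only on $n$, $R$ and $\sigma$, and real-analytic functions $f_j$ with $0<|f_j|_\sigma=\varepsilon_j\to0$, such that each Hamiltonian $\omega\cdot I+f_j$ has a solution with
\[ |I(t)-I_0|=|t|\,\varepsilon_j\exp\left(-2\sigma\Delta(c'\varepsilon_j^{-1})\right). \]
\end{theorem}

We claim no simplification of this example, and it plays no part in the proof of Theorem~\ref{thm1}. We include a proof because the one in \cite{Bou12} bounds $\Psi$ from above through the continued fraction of one component of $\alpha$, which in general is legitimate only for $n=2$.

\paraga Section~\ref{proofs} contains the proofs, and Section~\ref{comments} two remarks on the method. We use Cauchy's inequality in the following form: if $g$ is holomorphic and $|g|\leq M$ on the complex ball of radius $\rho$ about $z$, then $|dg(z)w|\leq M|w|/\rho$. Matrices carry the operator norm associated with $|\,.\,|$, and $\hat F_k(J)$ denotes the $k$-th Fourier coefficient of $\theta\mapsto F(\theta,J)$.

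\section{Proof of the results}\label{proofs}

\paraga We begin with the truncated linear equation. Note that the same domain appears on both sides of the estimates.

\begin{lemma}\label{linear}
Let $K\geq2$ and $s>0$. There is a linear operator $L$ on bounded holomorphic functions on $V_s$, preserving reality at real points, such that
\begin{equation}\label{hom}
\omega\cdot\partial_\theta LF=\sum_{0<|k|\leq K/2}\hat F_k(J)e^{2\pi ik\cdot\theta}
\end{equation}
and
\begin{equation}\label{bounds}
|LF|_s\leq\Psi(K)|F|_s,\qquad |\partial_\theta LF|_s\leq K\Psi(K)|F|_s.
\end{equation}
\end{lemma}

\begin{proof}
Real translations of $\theta$ preserve $V_s$, so we may set
\[ LF(\theta,J)=\int_{\T^n}G(x)F(\theta-x,J)\,dx,\qquad G(x)=\sum_{0<|k|\leq K/2}\frac{e^{2\pi ik\cdot x}}{2\pi i\,k\cdot\omega}. \]
The kernel $G$ is real, \eqref{hom} holds term by term, and $\partial_{\theta_j}L$ is the convolution with $\partial_jG$. Apply~\eqref{div} to differences of integer vectors: the numbers $k\cdot\omega$ with $|k|\leq K/2$, one of which is $0$, are at least $\Psi(K)^{-1}$ apart. Hence the $m$-th of them on either side of $0$ has modulus at least $m\Psi(K)^{-1}$, and Parseval's identity gives
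\[ \|G\|_{L^2}^2\leq2\sum_{m\geq1}\frac{\Psi(K)^2}{(2\pi m)^2}=\frac{\Psi(K)^2}{12},\qquad \|\partial_jG\|_{L^2}\leq\pi K\|G\|_{L^2}\leq K\Psi(K). \]
Since $\|\,.\,\|_{L^1}\leq\|\,.\,\|_{L^2}$ on $\T^n$, this proves~\eqref{bounds}.
\end{proof}

\paraga We now fix the cut-off $K=\Delta(\sigma/(8\varepsilon))$, so that
\begin{equation}\label{K}
\varepsilon K\Psi(K)=\sigma/8.
\end{equation}
As $K\to+\infty$ when $\varepsilon\to0$, we can choose $\varepsilon_0$ so that, for $\varepsilon\leq\varepsilon_0$, the number $K$ is defined and satisfies
\begin{equation}\label{tail}
K\geq2,\qquad \sum_{|k|>K/2}2\pi|k|e^{-\sigma|k|}\leq\frac14 .
\end{equation}
The next lemma solves the Hamilton--Jacobi equation up to an exponentially small error.

\begin{lemma}\label{HJ}
Let $H$ be as in~\eqref{H}, with $\varepsilon\leq\varepsilon_0$. There is a real-analytic function $S(\theta,J)$ on $D'=\T^n\times B_{R+\sigma/4}$ such that
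\[ u=\partial_\theta S \quad\text{and}\quad E(\theta,J)=H(\theta,J+u(\theta,J)) \]
satisfy, on $D'$,
\[ |u|\leq\min\left\{\frac\sigma8,\frac1{4K}\right\},\qquad |\partial_Ju|\leq\frac12,\qquad |\partial_\theta E|\leq\frac14\,\varepsilon e^{-\sigma K}. \]
\end{lemma}

\begin{proof}
Let $X$ be the complete metric space of holomorphic maps $u:V_{\sigma/2}\to\C^n$, real at real points, with $|u|_{\sigma/2}\leq\sigma/8$. For $u\in X$ put
\[ F_u(\theta,J)=f(\theta,J+u(\theta,J)),\qquad Tu=-\partial_\theta LF_u. \]
For $u,v\in X$, the segment from $J+u$ to $J+v$ stays within distance $5\sigma/8$ of $B_R$. So $|F_u|_{\sigma/2}\leq\varepsilon$, and Cauchy's inequality with radius $3\sigma/8$ gives
\[ |F_u-F_v|_{\sigma/2}\leq\frac{8\varepsilon}{3\sigma}|u-v|_{\sigma/2}. \]
By~\eqref{bounds} and~\eqref{K}, $T$ maps $X$ into itself and is $\frac13$-Lipschitz. Let $u$ be its fixed point, $F=F_u$ and $S=-LF$. Then $u=\partial_\theta S$ and $|S|_{\sigma/2}\leq\Psi(K)\varepsilon=\sigma/(8K)$. On $D'$, Cauchy's inequality gives
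\[ |u|\leq\frac2\sigma|S|_{\sigma/2}\leq\frac1{4K},\qquad |\partial_Ju|\leq\frac4\sigma|u|_{\sigma/2}\leq\frac12. \]
Next, by~\eqref{hom},
\[ E=\omega\cdot J-\omega\cdot\partial_\theta LF+F=\omega\cdot J+\hat F_0(J)+\sum_{|k|>K/2}\hat F_k(J)e^{2\pi ik\cdot\theta}. \]
Since $|F|_{\sigma/2}\leq\varepsilon$, a shift of contour gives $|\hat F_k(J)|\leq\varepsilon e^{-\pi\sigma|k|}$. For $|k|>K/2$ this is at most $\varepsilon e^{-\sigma K}e^{-\sigma|k|}$, because $\pi>3$. The bound on $\partial_\theta E$ now follows from~\eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $(\theta,I)\in D$, the map $J\mapsto I-u(\theta,J)$ sends $B_{R+\sigma/4}$ into the closed ball of radius $\sigma/8$ about $I$, and it is a contraction of that ball. So the equation
\begin{equation}\label{J}
I=J+u(\theta,J)
\end{equation}
has a unique solution $J\in B_{R+\sigma/4}$, which is smooth in $(\theta,I)$ by the implicit function theorem. Differentiate~\eqref{J} along a solution of Hamilton's equations in $D$:
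\[ (\mathrm{Id}+\partial_Ju)\dot J=\dot I-(\partial_\theta u)\dot\theta=-\partial_\theta H-(\partial_\theta u)\,\partial_IH=-\partial_\theta E. \]
The last equality is the chain rule, the matrix $\partial_\theta u=\partial^2_\theta S$ being symmetric. By Lemma~\ref{HJ}, $|\dot J|\leq2|\partial_\theta E|\leq\frac12\varepsilon e^{-\sigma K}$. Hence, as long as the solution stays in $D$,
\begin{equation}\label{final}
|I(t)-I_0|\leq2\sup_{D'}|u|+\frac12|t|\varepsilon e^{-\sigma K}\leq\frac1{2K}+\frac12|t|\varepsilon e^{-\sigma K}.
\end{equation}
If $K^{-1}\leq\delta<R/2$ and $|t|\leq\delta\varepsilon^{-1}e^{\sigma K}$, the right-hand side is at most $\delta$. As $|I_0|+\delta<R$, the solution is confined to a compact subset of $D$, so it exists and obeys this bound on the whole time interval. This is the theorem, with $c=\sigma/8$, $c_1=1$ and $c_2=\sigma$.
\end{proof}

\paraga We turn to the example. As in \cite{Bou12}, where the idea is traced to \cite{Sev03}, one moves the frequency onto a nearby resonance and adds one resonant harmonic.

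\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $k=(k_0,\bar k)\in\Z\times\Z^{n-1}$. For each $N\in\N^*$ there is a vector $k$ with $0<|\bar k|\leq N$ and $|k\cdot\omega|=\Psi(N)^{-1}$; call it a best vector for $N$. Put $C=7n$, $A=(2nC^n)^{n-1}+1$ and $M=nA$. We first show that
\begin{equation}\label{doubling}
\Psi(CN)\leq M\Psi(N)
\end{equation}
for infinitely many $N$. (This serves only to obtain the exact factor $2\sigma$ in the exponent.) Suppose that~\eqref{doubling} fails at $N,CN,\dots,C^{n-1}N$, and let $k^i$ be a best vector for $C^iN$, $1\leq i\leq n$. The $A^n$ sums $\sum a_i\bar k^i$ with integers $0\leq a_i<A$ lie in a union of $(2nAC^n)^{n-1}<A^n$ cubes of side $N$. Subtracting two sums in the same cube, we find $k=\sum a_ik^i$ with $|\bar k|\leq N$, where $|a_i|<A$ and not all $a_i$ vanish. The numbers $\Psi(C^iN)^{-1}$, $0\leq i\leq n$, decrease by a factor larger than $nA$ at each step. Hence the first non-zero term of $\sum a_i\,k^i\cdot\omega$ dominates the sum of the others, and $0<|k\cdot\omega|<\Psi(N)^{-1}$. This is absurd if $\bar k=0$, and contradicts the definition of $\Psi$ otherwise.

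Now take $N$ satisfying~\eqref{doubling} and a best vector $k$ for $N$. Replacing $N$ by $|\bar k|$ preserves $\Psi(N)$ and~\eqref{doubling}. Since $\Psi$ is unbounded, we thus have arbitrarily large such $N$ with $|\bar k|=N$, and then $|k|\geq N$ and $\sum_i|k_i|\leq2nN$. Changing a single coordinate of $\omega$, we obtain $v\in\R^n$ with $k\cdot v=0$ and
\[ |v-\omega|=|k\cdot\omega|/|k|\leq\Lambda(N)^{-1}\leq CM\Lambda(CN)^{-1}. \]
Set $c'=2CM(R+\sigma)$ and $\varepsilon=c'/\Lambda(CN)$, so that $CN=\Delta(c'\varepsilon^{-1})$, and let
\[ f(\theta,I)=(v-\omega)\cdot I+\frac{\varepsilon e^{-2\sigma CN}}{2\pi|k|}\sin(2\pi k\cdot\theta). \]
On $V_\sigma$ we have $|\sin(2\pi k\cdot\theta)|\leq e^{4\pi n\sigma N}\leq e^{2\sigma CN}$, so both terms are bounded by $\varepsilon/2$. Adding a real constant to $f$, we arrange that $|f|_\sigma=\varepsilon$. A solution with $\theta(0)=0$ has $\theta(t)=tv$, hence $\dot I=-\varepsilon e^{-2\sigma CN}k/|k|$, which is the required drift. Finally, $\varepsilon\to0$ as $N\to+\infty$.
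\end{proof}

\section{Further comments}\label{comments}

\paraga For Diophantine frequencies, Fass\`o (\cite{Fas90}) showed that $\delta$ can be taken of order $\varepsilon$, a range which Theorem~\ref{thm1} does not cover. The proof above gives this as well. Indeed, the fixed point equation reads
\[ u=-\sum_{0<|k|\leq K/2}\frac{k}{k\cdot\omega}\,\hat F_k(J)e^{2\pi ik\cdot\theta}, \]
so that
\[ \sup_{D'}|u|\leq\Gamma\varepsilon,\qquad \Gamma=\sum_{k\neq0}\frac{|k|}{|k\cdot\omega|}e^{-\pi\sigma|k|}. \]
Whenever $\Gamma$ is finite, and in particular when $\omega$ is Diophantine, the first inequality in~\eqref{final} shows that the conclusion of Theorem~\ref{thm1} also holds for $4\Gamma\varepsilon\leq\delta<R/2$.

\paraga The normal forms of \cite{Pos93}, \cite{DG96} and \cite{Bou13} contain more than Theorem~\ref{thm1} requires, since they also describe the system near a resonance, and we do not reprove them. In the non-resonant case, the part of $E$ that survives below the cut-off depends on $J$ alone. This is why the angles $\theta+\partial_JS$ conjugate to $J$ never have to be introduced, and why the symplectic structure enters only through the symmetry of $\partial_\theta^2S$.

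\end{document}
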